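# A short proof of the polynomial prediction rate in functional single-index regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** In functional single-index regression, the slope function can be chosen by leave-one-out least squares and the link estimated by kernel smoothing. Chen, Hall and Müller showed that the resulting predictor converges at a polynomial rate. Much of their argument is spent on controlling random denominators and high moments of dependent sums. We give a short proof that needs neither. It compares the leave-one-out smoother with the ordinary one, whose matrix has bounded column sums and small trace for deterministic reasons. One application of the bounded differences inequality then controls the effect of estimating the slope. The proof uses no assumption on the density of the index and gives an explicit exponent.

*AMS subject classifications.* 62G05, 62G08.

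*Key words.* Bounded differences, cross-validation, functional data analysis, prediction, single-index model.

## 1. Introduction

A regression functional about which only smoothness is known generally cannot be estimated at a polynomial rate. The single-index model avoids this difficulty by letting the response depend on one linear projection of the predictor, through an unknown link. In finite dimension, a standard way of fitting it is to minimize a leave-one-out kernel criterion over the direction of projection [8]. Functional versions were studied by Ait-Saïdi, Ferraty, Kassa and Vieu [1] and by Chen, Hall and Müller [3]. Theorem 3.1 of [3] states that the method predicts with polynomial accuracy when the direction is sought in a space of polynomially growing dimension.

The proof in [3] has seven steps. Observations are split according to the local density of the index, and kernel sums are bounded above and below by Bernstein's inequality. Four stochastic terms are then treated by Rosenthal's inequality, with moments whose order diverges with sample size. One of them also requires a blocking construction. We know of no other proof of this theorem. Later work addresses related but different questions. For example, [11] obtains uniform rates over a finite set of directions in a shrinking neighborhood of the true one, and [14] estimates the curvature of the link under further smoothness and density assumptions. The oracle inequality in [4] needs no bound on the design density, but it concerns $K$-fold cross-validation with a Gaussian kernel, bounded responses and bounded vector predictors.

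Our approach differs from that of [3] in two ways. First, we put the omitted observation back. This changes the criterion by an amount governed by the trace of the smoothing matrix, and it keeps every denominator away from zero. Second, we bound the trace and the column sums of that matrix by counting occupied intervals on the line. These bounds hold for every sample and every direction. Only one stochastic term then has to be controlled uniformly, and the column sums show that no single error has much influence on it.

The ingredients are classical. The counting argument is a sample version of the covering argument of Devroye and Wagner [7] and Spiegelman and Sacks [12], which verifies Stone's condition [13] for kernel weights. Bounds of Stone's type are combined with bounded differences in the analysis of nearest neighbor rules and their deleted error estimates; see [6]. The identity relating ordinary and leave-one-out residuals is familiar from [5], and the study of data-driven linear smoothers through their matrices from [9] and [2]. From [3] we retain three things: conditioning on the predictors, comparison with a direction near the true one, and the use of a polynomially fine grid of directions.

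Section 2 defines the estimator. Section 3 states the theorem and relates its assumptions to those of [3]. The proof is in Appendix A. Appendix B, which the proof does not use, gives an example concerning the condition on the kernel.

## 2. Model and methodology

### 2.1. Model

Let $\mathcal I$ be a compact interval and $\|\cdot\|$ the norm of $L_2(\mathcal I)$. The data satisfy

$$
Y_i=g(X_i)+\varepsilon_i,\qquad g(x)=g_1\Big(\int_{\mathcal I}\beta^0x\Big),\qquad 1\le i\le n, \tag{2.1}
$$

where $\|\beta^0\|=1$ and the $X_i$ are independent copies of a random element $X$ of $L_2(\mathcal I)$. The $\varepsilon_i$ are independent copies of a zero-mean variable $\varepsilon$, and are independent of the $X_i$.

### 2.2. Methodology

For a kernel $K$, a bandwidth $h$ and a direction $\beta$, put

$$
K_{ij}=K\Big\{h^{-1}\int_{\mathcal I}\beta(X_i-X_j)\Big\},\qquad
\bar Y_j(\beta)=\frac{\sum_{i\ne j}K_{ij}Y_i}{\sum_{i\ne j}K_{ij}},\qquad
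S(\beta)=\sum_{j=1}^n\{Y_j-\bar Y_j(\beta)\}^2 .
$$

If its denominator vanishes, $\bar Y_j$ may be given any value of modulus at most $\max_i|Y_i|$. Examples are zero, the sample mean, and $Y_j$ itself, which removes the term from $S$.

Let $\psi_1,\psi_2,\ldots$ be an orthonormal basis, and let $U$ be the closed unit ball in the span of $\psi_1,\ldots,\psi_r$. The estimator $\hat\beta$ minimizes $S$ over a candidate set $\mathcal B_n\subseteq U$. This set may incorporate the constraint $\|\beta\|=1$ and other side conditions, such as those imposed in [3]. The predictor is the local-constant smoother

$$
\hat g(x)=\frac{\sum_{i=1}^nY_i\,K\{h^{-1}\int_{\mathcal I}\hat\beta(X_i-x)\}}{\sum_{i=1}^nK\{h^{-1}\int_{\mathcal I}\hat\beta(X_i-x)\}} . \tag{2.2}
$$

## 3. Polynomial convergence rate

Our conditions on the link and on the distributions are, for constants $a_1,D_1,\eta>0$,

$$
g_1\text{ is bounded, and }|g_1(u)-g_1(v)|\le D_1|u-v|^{a_1}\text{ for all }u,v; \tag{3.1}
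$$

$$
E\|X\|^\eta<\infty,\text{ and }E|\varepsilon|^p<\infty\text{ for all }p\ge1. \tag{3.2}
$$

These are (3.2) and (3.3) of [3], without the restriction made there on the growth of the moments.

For the kernel and the smoothing parameters we assume that

$$
K\text{ is nonnegative, Lipschitz and compactly supported, with }K(0)>0; \tag{3.3}
$$

$$
h\asymp n^{-C}\text{ and }r\asymp n^{D},\text{ where }0<C<1\text{ and }0<D<1. \tag{3.4}
$$

In [3] the kernel is nonnegative and symmetric, has a bounded derivative, and has as its support an interval at whose ends it falls to zero. We read this as saying that $K$ is positive inside the interval, so that (3.3) holds. If only the closed support were required to be an interval, allowing $K(0)=0$, the theorem of [3] would be false; see Appendix B.

Finally, the candidates must be able to approximate the true direction. For some $B,D_2>0$ and all large $n$,

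$$
\mathcal B_n\text{ contains a function }\beta^*\text{ with }\|\beta^*-\beta^0\|\le\delta:=D_2\,r^{-B/2}. \tag{3.5}
$$

This is the role of condition (3.4) of [3], namely $\sum_{k>r}b_k^2\le D_3(1+r)^{-B}$ for $\beta^0=\sum_kb_k\psi_k$. Under that condition the truncation $\sum_{k\le r}b_k\psi_k$ lies within $D_3^{1/2}r^{-B/2}$ of $\beta^0$, and rescaling it to unit norm at most doubles the distance. It is implicit in [3] that the side conditions do not exclude this approximation, since Step 7 of the proof there uses the truncation as a candidate.

The basis and $\beta^*$ may depend on $X_1,\ldots,X_n$, so estimated eigenfunctions are allowed. We need no counterpart of the density conditions (3.5) and (3.6) of [3].

**Theorem 3.1.** *In the model (2.1), suppose that (3.1)–(3.5) hold. Then, for some $c>0$,*

$$
n^{-1}\sum_{j=1}^n\{g(X_j)-\hat g(X_j)\}^2=O_p(n^{-c}). \tag{3.6}
$$

*Specifically, for any $s$ with $0<s<\min(BD/2,\,1-C)$, one may take any*

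$$
c<\min\{2a_1C,\ a_1(BD-2s),\ 1-C-s,\ \eta s,\ (1-D)/2\}. \tag{3.7}
$$

*The same holds with the leave-one-out value $\bar Y_j(\hat\beta)$ in place of $\hat g(X_j)$.*

Theorem 3.1 of [3] asserts (3.6) for sufficiently large $B$ and sufficiently small $C$ and $D$. Here every $B>0$ and all $C,D\in(0,1)$ are admitted. We include both forms of the fitted values because [3] defines the predictor by (2.2), while the proof there works with $\bar Y_j(\hat\beta)$.

If all moments of $\|X\|$ are finite, as they are for Gaussian $X$, we can take $s$ arbitrarily small and $\eta=1/s$. For a Lipschitz link, the choices $C=1/3$ and $D=1/(2B+1)$ then give every $c<B/(2B+1)$. When $B>1/2$ this extends the range $c<1/4$ noted in [3] for Gaussian predictors. We do not claim that the exponent is optimal.

## Appendix A: Proof of Theorem 3.1

The only concentration result we use is McDiarmid's inequality [10]. If $F$ is a function of $n$ independent variables, and changing any one variable changes $F$ by at most $d$, then

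$$
P(|F-EF|>x)\le2\exp\{-2x^2/(nd^2)\},\qquad x>0. \tag{A.1}
$$

Throughout, $n$ is sufficiently large, $|\cdot|$ is the Euclidean norm, and $E_{\mathcal X}$ is expectation given $X_1,\ldots,X_n$. Write $Y$, $\gamma$ and $\varepsilon$ for the vectors with entries $Y_j$, $\gamma_j=g(X_j)$ and $\varepsilon_j$. Let $W=W(\beta)$ be the matrix with entries

$$
w_{ji}=K_{ij}\Big/\sum_{l=1}^nK_{lj},\qquad 1\le i,j\le n,
$$

the diagonal being included. Put $\hat W=W(\hat\beta)$ and $W^*=W(\beta^*)$. The sum in (3.6) is then $|\gamma-\hat WY|^2$.

Let $R=n^s$, let $\nu$ be the number of $j$ with $\|X_j\|>R$, and put $m=R/h+\nu$. By (3.2) and Markov's inequality,

$$
E(m)=O(n^{C+s}+n^{1-\eta s}). \tag{A.2}
$$

### Step 1. Deterministic bounds for the weights

Rescaling $h$ if necessary, we may suppose that $K$ vanishes outside $[-1,1]$. By (3.3) there are $\kappa,\rho>0$ such that $K\ge\kappa$ on $[-\rho,\rho]$.

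Fix $\beta\in U$ and put $Z_j=\int_{\mathcal I}\beta X_j$. Divide the line into half-open cells of length $\rho h$. Let $N_j$ be the number of indices $l$, including $j$, for which $Z_l$ is in the same cell as $Z_j$. Then $\sum_lK_{lj}\ge\kappa N_j$, and so

$$
w_{ji}\le\frac{\sup K}{\kappa}\,\frac{I(|Z_i-Z_j|\le h)}{N_j}.
$$

The numbers $1/N_j$ belonging to any one occupied cell add up to 1. At most $2/\rho+2$ cells meet $[Z_i-h,Z_i+h]$. Since $|Z_j|\le\|X_j\|$, at most $2R/(\rho h)+2+\nu$ cells are occupied altogether. Hence, with $A=(2/\rho+2)\kappa^{-1}\sup K$, we have for every $\beta\in U$

$$
\sum_iw_{ji}=1,\qquad \sum_jw_{ji}\le A,\qquad \sum_j\max_iw_{ji}\le Am. \tag{A.3}
$$

In particular, $\sum_jw_{jj}$ and $\sum_{i,j}w_{ji}^2$ are both at most $Am$. Also, for each $k$, the entries lying in row $k$ or column $k$ add up to at most $1+A$.

### Step 2. Restoring the omitted observation

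Let $M=\max_i|Y_i|$. We have

$$
Y_j-(WY)_j=(1-w_{jj})(Y_j-\bar Y_j). \tag{A.4}
$$

This remains true when the denominator of $\bar Y_j$ vanishes, for then $w_{jj}=1$. Therefore

$$
0\le S(\beta)-|Y-WY|^2=\sum_jw_{jj}(2-w_{jj})(Y_j-\bar Y_j)^2\le8AM^2m.
$$

Since $S(\hat\beta)\le S(\beta^*)$, it follows that $|Y-\hat WY|^2\le|Y-W^*Y|^2+8AM^2m$.

Define $Q(\beta)=\varepsilon^{T}W(\beta)Y$. In the expansion

$$
|Y-WY|^2=|\gamma-WY|^2-2Q(\beta)+|\varepsilon|^2+2\varepsilon^T\gamma
$$

the last two terms do not depend on $\beta$. Thus

$$
|\gamma-\hat WY|^2\le|\gamma-W^*Y|^2+4\sup_{\beta\in U}|Q(\beta)|+8AM^2m. \tag{A.5}
$$

### Step 3. Error in the direction $\beta^*$

Let $\sigma^2=E(\varepsilon_1^2)$. By Jensen's inequality and (A.3),

$$
E_{\mathcal X}|\gamma-W^*Y|^2=|\gamma-W^*\gamma|^2+\sigma^2\sum_{i,j}(w^*_{ji})^2
\le\sum_{i,j}w^*_{ji}(\gamma_i-\gamma_j)^2+\sigma^2Am.
$$

If $w^*_{ji}>0$ and $\|X_i\|,\|X_j\|\le R$, then $|\int_{\mathcal I}\beta^0(X_i-X_j)|\le h+2R\delta$ by (3.5). In view of (3.1), these pairs contribute at most $nD_1^2(h+2R\delta)^{2a_1}$ to the last sum.

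The pairs in which $\|X_i\|$ or $\|X_j\|$ exceeds $R$ have total weight at most $(1+A)\nu$. They contribute at most $4(1+A)\nu\sup g_1^2$. Taking expectations and applying Markov's inequality gives

$$
|\gamma-W^*Y|^2=O_p\{n(h+R\delta)^{2a_1}+E(m)\}. \tag{A.6}
$$

### Step 4. Uniform bound for $Q(\beta)$

Fix $t>0$, and put $L=n^t$ and $e_i=\varepsilon_iI(|\varepsilon_i|\le L)$. Choosing $p$ with $t(p-1)\ge2$, we obtain from (3.2) and $E\varepsilon_i=0$ that

$$
P(\max_i|\varepsilon_i|>L)\le nL^{-p}E|\varepsilon_1|^p\to0,\qquad |Ee_i|\le L^{1-p}E|\varepsilon_1|^p\le n^{-1}.
$$

Also $\sup|g_1|\le L$. So, with probability tending to 1, we have $M\le2L$ and $Q$ coincides on $U$ with

$$
\tilde Q(\beta)=\sum_{i,j}w_{ji}\,e_j(\gamma_i+e_i).
$$

Each product $e_j(\gamma_i+e_i)$ is at most $2L^2$ in modulus. For $i\ne j$, its conditional mean is at most $2L/n$ in modulus, by independence. Hence (A.3) gives

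$$
|E_{\mathcal X}\tilde Q(\beta)|\le2AL^2m+2L\qquad\text{for all }\beta\in U. \tag{A.7}
$$

A change in $e_k$ affects only the terms in row $k$ or column $k$. It therefore changes $\tilde Q(\beta)$ by at most $d=4(1+A)L^2$.

Put $q=5+2/\eta$, and let $G$ be a maximal $n^{1-q}$-separated subset of $U$. Every point of $U$ is within $n^{1-q}$ of $G$, and a comparison of volumes shows that $\#G\le(3n^{q-1})^r\le n^{qr}$. Apply (A.1), conditionally on the predictors, at each point of $G$. The union bound yields

$$
P\Big\{\max_{\beta\in G}|\tilde Q(\beta)-E_{\mathcal X}\tilde Q(\beta)|>d\,(qrn\log n)^{1/2}\Big\}\le2n^{qr}n^{-2qr}\to0. \tag{A.8}
$$

To pass from $G$ to $U$, note that $\max_i\|X_i\|\le n^{2/\eta}$ except on an event of probability at most $n^{-1}E\|X\|^\eta$. Off that event, moving $\beta$ by at most $n^{1-q}=n^{-4-2/\eta}$ changes every $K_{ij}$ by at most $\Delta=O(h^{-1}n^{-4})=O(n^{-3})$, because $K$ is Lipschitz. The ratio $w_{ji}$ lies in $[0,1]$ and its denominator is at least $K(0)$, so it changes by at most $(n+1)\Delta/K(0)=O(n^{-2})$. Thus $\tilde Q$ changes by $O(L^2)$. Together with (A.7) and (A.8), this proves that

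$$
\sup_{\beta\in U}|Q(\beta)|=O_p\big[L^2\{E(m)+(rn\log n)^{1/2}\}\big]. \tag{A.9}
$$

### Step 5. Conclusion

Insert (A.6), (A.9) and $M=O_p(L)$ into (A.5), and use (A.2), (3.4) and (3.5). The result is

$$
n^{-1}|\gamma-\hat WY|^2=O_p\Big[n^{-2a_1C}+n^{-a_1(BD-2s)}+n^{2t}\big\{n^{C+s-1}+n^{-\eta s}+n^{(D-1)/2}(\log n)^{1/2}\big\}\Big].
$$

As $t>0$ is arbitrary, (3.6) holds for every $c$ satisfying (3.7). Finally, (A.4) and (A.3) give, for every $\beta\in U$,

$$
\sum_j\{\bar Y_j-(WY)_j\}^2=\sum_jw_{jj}^2(Y_j-\bar Y_j)^2\le4AM^2m,
$$

so the leave-one-out values have the same rate. $\square$

## Appendix B: A kernel that vanishes at the origin

We show that (3.6) can fail if the support condition in [3] is taken to permit $K(0)=0$. Let

$$
K(u)=(1-u^2)_+^2\exp\{-\exp(|u|^{-3})\},\qquad K(0)=0.
$$

This kernel is symmetric, has a bounded derivative and closed support $[-1,1]$, and vanishes polynomially at $\pm1$. For $k\ge2$ it satisfies $(\log K)'\ge\exp(k^3)$ on $(0,1/k]$.

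Fix any $C\in(0,1)$ and take $h=n^{-C}$. For $k\ge2$ put $n_k=\lfloor\exp(k^2)\rfloor$ and $h_k=n_k^{-C}$. Let $J_k$ be the union of $\lceil2^{-k}/h_k\rceil$ intervals of length $h_k/k$, with left endpoints $10k,\ 10k+3h_k,\ 10k+6h_k,\ldots$. Then $J_k\subset[10k,10k+2]$, and its measure lies between $2^{-k}/k$ and $(2^{-k}+h_k)/k$.

Let $Z$ be uniform on $\bigcup_kJ_k$, so that $E|Z|<\infty$. Take $X=Z\psi_1$ and $g_1=0$, let the errors be $\pm1$ with equal probability, and let $\beta^0=\psi_1$ be the only candidate. The density of $Z$ is constant on $\bigcup_kJ_k$, so both density conditions of [3] hold, with any exponents. The conditions there on the link, the moments and the coefficients also hold, for every $B$.

Along $n=n_k$, the following three events have probability tending to 1.

1. At least a constant multiple of $n2^{-k}/k$ of the $Z_j$ lie in $J_k$. This follows from Chebyshev's inequality.
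2. Every interval of $J_k$ contains at least two of the $Z_j$. There are at most $n$ intervals, and each count is binomial with mean of order $n^{1-C}/k$.
3. For all distinct $i,j,l$, the distances $|Z_i-Z_j|$ and $|Z_l-Z_j|$ differ by at least $n^{-4}$. Since the density is bounded, each triple fails with probability $O(n^{-4})$.

Suppose that all three occur and that $Z_j\in J_k$. Only the other points in the same interval receive weight in $\hat g(X_j)$. By the bound on $(\log K)'$, the farthest of them outweighs each of the rest by a factor of at least $\exp\{n^{-4}\exp(k^3)\}$, which exceeds $n^2$ for large $k$. Hence $|\hat g(X_j)|\ge1/2$, whereas $g(X_j)=0$.

The left side of (3.6) is therefore at least a constant multiple of $2^{-k}/k=n^{-o(1)}$, and (3.6) fails for every $c>0$. Because $K(0)=0$, the same is true of the leave-one-out values.
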